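\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{rmrk}[thrm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\begin{abstract}
Riemannian metrics with identically vanishing Pontrjagin forms are constructed, in all dimensions, on every manifold whose real Pontrjagin classes vanish. The metrics have pure curvature operator, and on a closed manifold they are $C^0$-dense among all metrics. Away from a submanifold of codimension two they are determined by a section of a flat orthogonal bundle.
\end{abstract}

\title[Metrics with vanishing Pontrjagin forms]{Riemannian metrics with vanishing Pontrjagin forms\\ and pure curvature}
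\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper determines which manifolds carry a Riemannian metric whose Pontrjagin forms are identically zero.

By Chern--Weil theory the curvature of a metric $g$ on a manifold $M^n$ defines closed $4k$-forms $p_k(g)$ representing the real Pontrjagin classes. The problem of deciding which representatives arise in this way appears in Yau's list \cite{Yau}. Its most basic instance asks whether the forms can be made to vanish when the classes do. For an arbitrary connection on a bundle of large rank there is much freedom, and Datta \cite{Dat} showed that any representative of $p_1$ can be prescribed; see \cite{Pin} for related questions on Hermitian bundles. The Levi-Civita connection is far more rigid. A metric depends on $n(n+1)/2$ functions and a closed 4-form on $\binom{n-1}{3}$, so that already the equation $p_1(g)=0$ is overdetermined for $n\geq 9$.

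The Pontrjagin forms are known to vanish for several special classes, such as conformally flat metrics \cite{Av,CS}, Hessian metrics \cite{AA}, and metrics with \emph{pure curvature operator} \cite{Mai,Ste}. The last condition means that at each point there is an orthonormal coframe in which every curvature form $\Omega^i_j$ is a multiple of $e^i\wedge e^j$. These results have mostly been used as obstructions. The general existence statements known to us come from immersion theory. A stably parallelizable manifold immerses in $\R^{n+1}$ \cite{Hir}, a manifold with $TM\otimes\mathbb{C}$ trivial has a Lagrangian immersion in $\mathbb{C}^n$ \cite{Gr}, and in both cases the induced metric has vanishing Pontrjagin forms. Both hypotheses force the \emph{integral} Pontrjagin classes to vanish, so neither reaches a manifold with a non-zero torsion class.

In this paper we show that the real classes are the only obstruction. Our construction resembles the way in which Fern\'andez, Ivanov, Ugarte and Vassilev \cite{FIUV} solve the anomaly cancellation condition of heterotic string theory. They build the gauge connection out of the tangent connection, changing only the entries that join the base to the extra directions, so that the difference of the two Pontrjagin forms can be computed. We work with one extra direction and ask the gauge connection to be flat. A flat connection need not exist on $M$, but we find one on the complement of a submanifold of codimension two, with a singularity mild enough to be smoothed at no cost. We prove

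\begin{thrm}\label{t:main}
For a connected smooth manifold $M$ without boundary, of any dimension and not necessarily compact or orientable, the following are equivalent.
\begin{enumerate}[(i)]
\item The real Pontrjagin classes $p_k(M)$, $k\geq1$, vanish.
\item $M$ has a Riemannian metric with pure curvature operator.
\item $M$ has a complete Riemannian metric all of whose Pontrjagin forms vanish identically.
\end{enumerate}
\end{thrm}

The proof is given in Section \ref{ss:main}. Near each point our metrics are isometric either to a hypersurface of $\R^{n+1}$ or to the product of a surface with a hypersurface of $\R^{n-1}$. The flat connection comes from the homotopy theory of the orthogonal group made discrete, through a splitting theorem of Becker \cite{Be} and a stability theorem of Sah \cite{Sah}. The idea of making a bundle flat by means of Quillen's plus construction is not new, see \cite{HV,Kar}. Neither is the use of roots of unity to produce torsion classes in $K$-theory \cite{HS}; for the general linear group see \cite{Sus}. To our knowledge these ideas have not been applied to the Levi-Civita connection before.

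In Section \ref{ss:dense} we let the singularity of the flat connection tend to zero and combine the construction with the corrugations of Nash and Kuiper. This shows that the solutions are abundant in spite of the number of equations.

\begin{thrm}\label{t:dense}
Let $M$ be a closed connected manifold with vanishing real Pontrjagin classes. Every Riemannian metric on $M$ is a uniform limit of smooth metrics with pure curvature operator, hence with vanishing Pontrjagin forms.
\end{thrm}

\textbf{Our conventions:} In a local orthonormal frame the curvature of a metric connection is $\Omega^i_j=d\omega^i_j+\omega^i_k\wedge\omega^k_j$, and $4\pi^2p_1=\sum_{i<j}\Omega^i_j\wedge\Omega^i_j$. The Pontrjagin forms are polynomials without constant term in the forms $\operatorname{tr}\Omega^{2k}$, $k\geq1$.

A \emph{flat Euclidean bundle} is a real vector bundle with locally constant orthogonal transition functions. Its covariant derivative is written $d$. We denote by $O(k)^\delta$ the orthogonal group with the discrete topology, and we put $QX=\Omega^\infty\Sigma^\infty X$ for a based space $X$.

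Every metric is pure in dimension at most three, so we assume $n=\dim M\geq4$ throughout.

\section{Comparison with anomaly cancellation}

In heterotic supergravity a tangent connection $\nabla$, a gauge connection $A$ and a 3-form $H$ are coupled by the requirement that $dH$ be a fixed multiple of $p_1(\nabla)-p_1(A)$. In \cite[Section 3.5]{FIUV} the manifold is fibred by two-dimensional fibres over a four-dimensional base. The gauge connection has the same connection 1-forms as $\nabla$, apart from the constants in the entries which mix the base with the fibre. Most terms of the two Pontrjagin forms then cancel, and what is left is the Laplacian of a single function.

A similar computation holds with one extra direction. Let $\nabla$ be the Levi-Civita connection of $(M,g)$ and let $\alpha=(\alpha^1,\dots,\alpha^n)$ be a $TM$-valued 1-form. Define a metric connection $A_\alpha$ on $TM\oplus\R$, where the extra direction has index $0$, by
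\begin{equation}\label{Aalpha}
(\omega^{A})^i_j=\omega^i_j,\qquad (\omega^{A})^i_0=-(\omega^{A})^0_i=\alpha^i,\qquad 1\leq i,j\leq n .
\end{equation}
Its curvature is
\begin{equation}\label{curvA}
(\Omega^A)^i_j=\Omega^i_j-\alpha^i\wedge\alpha^j,\qquad (\Omega^A)^i_0=d^\nabla\alpha^i=d\alpha^i+\omega^i_j\wedge\alpha^j .
\end{equation}
Since $d^\nabla d^\nabla\alpha^i=\Omega^i_j\wedge\alpha^j$ and $(\alpha^i\wedge\alpha^j)^2=0$, we obtain
\begin{equation*}
4\pi^2\big(p_1(A_\alpha)-p_1(\nabla)\big)=\sum_i d^\nabla\alpha^i\wedge d^\nabla\alpha^i-\sum_{i,j}\Omega^i_j\wedge\alpha^i\wedge\alpha^j=d\Big(\sum_i\alpha^i\wedge d^\nabla\alpha^i\Big).
\end{equation*}
Thus the anomaly condition holds with a flux proportional to $\sum_i\alpha^i\wedge d^\nabla\alpha^i$. If $A_\alpha$ is flat, both the flux and $p_1(A_\alpha)$ vanish, and so $p_1(\nabla)=0$. The higher forms are controlled by the next lemma, which is classical \cite{Mai,Ste}.

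\begin{lemma}\label{l:pure}
A metric with pure curvature operator has vanishing Pontrjagin forms. The curvature operator is pure for surfaces, for products of pure metrics, and whenever $A_\alpha$ is flat for some $\alpha^i=h_{ij}e^j$ with $h$ symmetric.
\end{lemma}

\begin{proof}
If $\Omega^i_j=r_{ij}\,e^i\wedge e^j$, then every term of $\operatorname{tr}\Omega^{2k}$ contains a factor $e^i\wedge e^j\wedge e^j\wedge e^l=0$. The claims about surfaces and products are clear. In the last case \eqref{curvA} gives $\Omega^i_j=h_{ii}h_{jj}\,e^i\wedge e^j$ in a frame diagonalizing $h$.
\end{proof}

\subsection{The geometric model}\label{ss:model}

Let $E$ be a flat Euclidean bundle of rank $m+1$ over an $m$-manifold $W$. We call a section $s$ of $E$ \emph{immersive} if $ds\colon TW\to E$ is injective. In that case $g_s=\langle ds,ds\rangle$ is a Riemannian metric. In a flat trivialization $s$ is an isometric immersion into $\R^{m+1}$, so the connection of $E$ locally has the form \eqref{Aalpha}, with $h$ the second fundamental form up to sign. By Lemma \ref{l:pure} the metric $g_s$ is pure.

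A flat bundle over a simply connected manifold is trivial, so we have to allow singularities. Let $D_\rho\subset\R^2$ be the closed disc of radius $\rho$, with polar coordinates $(r,\varphi)$, and put $D=D_1$ and $D^*_\rho=D_\rho\setminus\{0\}$. For $0<\beta<1$ the cone metric
\[
\sigma_\beta=dr^2+\beta^2r^2d\varphi^2
\]
makes $TD^*$ a flat Euclidean bundle. Its holonomy around the origin is a rotation through the angle $2\pi(1-\beta)$. The section $r\partial_r$ satisfies $d(r\partial_r)=\mathrm{Id}$.

A \emph{$\beta$-structure} on $M^n$ consists of the following data.
\begin{enumerate}[(a)]
\item A properly embedded submanifold $Z$ of codimension two, possibly empty or disconnected, with a closed tubular neighbourhood $Z\times D$.
\item A vector bundle $E\cong TM\oplus\R$ with a flat Euclidean structure over $M\setminus Z$.
\item An identification of $E|_{Z\times D}$ with the pull-back of $TD\oplus\R^{n-1}$, under which the flat structure over $Z\times D^*$ is the sum of that of $\sigma_\beta$ and the trivial one.
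\end{enumerate}

If $\iota\colon Z\to\R^{n-1}$ is an immersion, then $s=(r\partial_r,\iota)$ is an immersive section of $E$ over $Z\times D^*$, and $g_s=\sigma_\beta+g_\iota$. The singularity of this metric is removed by a change in the two-dimensional factor alone. Given $\rho>0$, replace $\sigma_\beta$ on $D_\rho$ by
\begin{equation}\label{cap}
\hat\sigma=dr^2+b(r)^2r^2d\varphi^2,\qquad \beta\leq b\leq1,\quad b=1\text{ near }r=0,\quad b=\beta\text{ for }r\geq\rho/2 .
\end{equation}
Then $\hat\sigma+g_\iota$ is smooth across $Z$, and it is pure by Lemma \ref{l:pure}. It remains to find a $\beta$-structure and to extend the section $(r\partial_r,\iota)$ to $M\setminus Z$.

\section{Flat bundles and the construction of the metrics}

\subsection{Manifolds with vanishing real Pontrjagin classes}

We first recall the results from homotopy theory that will be used.

\smallskip
\emph{Group completion} \cite{Seg,MS}. Under block sum, the group completions of $\coprod_kBO(k)^\delta$ and $\coprod_kBO(k)$ are infinite loop spaces. Denote their base components by $Y$ and $BO$. There are an infinite loop map $c\colon Y\to BO$ and based maps $j_k\colon BO(k)^\delta\to Y$ such that $c\circ j_k$ classifies the stable class of the universal flat bundle. The maps $j_k$ induce an isomorphism $\varinjlim H_*(BO(k)^\delta;\Z)\cong H_*(Y;\Z)$.

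\smallskip
\emph{Becker's theorem} \cite{Be}. Let $\lambda\colon QBO(2)\to BO$ be the infinite loop map extending $BO(2)\to BO$. Every map from a finite connected complex to $BO$ lifts, up to homotopy, through $\lambda$.

\smallskip
\emph{Sah's theorem} \cite{Sah}, see also \cite[Chapter 9]{Dup}. The map $H_i(BO(k)^\delta;\Z)\to H_i(BO(k+1)^\delta;\Z)$ is bijective for $i<k$ and surjective for $i=k$.

\smallskip
\emph{The plus construction} \cite{HH}. Let $X$ be a connected CW complex and $N\subset\pi_1X$ a perfect normal subgroup. There is a map $X\to X^+$ which induces an isomorphism on homology and the quotient by $N$ on $\pi_1$. Every map defined on $X$ which kills $N$ factors through $X^+$ up to homotopy.

\begin{lemma}\label{l:stable}
If the real Pontrjagin classes of $M$ vanish, then the map $M\to BO$ classifying the stable tangent bundle lifts through $c\colon Y\to BO$.
\end{lemma}

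\begin{proof}
Let $\Delta\subset O(2)$ be the group generated by a reflection and all rotations of finite order, with the discrete topology. The homotopy fibre of $B\Delta\to BO(2)$ is that of $B(\Q/\Z)\to BSO(2)$, namely $K(\Q,1)$. This space is acyclic modulo every prime $p$, so $B\Delta\to BO(2)$ is an isomorphism on homology with coefficients in $\Z/p$. Since $\Delta$ is a union of finite groups, $B\Delta$ is rationally acyclic.

Let $C$ be the cofibre of the map of suspension spectra $\Sigma^\infty B\Delta\to\Sigma^\infty BO(2)$. By the above, the integral homology of $C$ is uniquely divisible and equal to $\widetilde H_*(BO(2);\Q)$. It is therefore $\Q$ in the degrees $4,8,12,\dots$ and zero otherwise. A connective spectrum with uniquely divisible homology is a product of rational Eilenberg--MacLane spectra. Hence there is a homotopy fibre sequence
\begin{equation}\label{fibre}
QB\Delta\longrightarrow QBO(2)\longrightarrow\prod_{i\geq1}K(\Q,4i).
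\end{equation}

Let $t\colon M\to G$ be the Gauss map of an embedding, where $G$ is the Grassmannian of $n$-planes in $\R^N$. We take $N$ so large that in degrees at most $n$ the ring $H^*(G;\Q)$ is generated by the Pontrjagin classes of the tautological bundle. By Becker's theorem the stable class of that bundle lifts to a map $v\colon G\to QBO(2)$. The composition of $v\circ t$ with the second map of \eqref{fibre} is given by classes in $H^{4i}(M;\Q)$, $i\geq1$, which are pulled back from $G$. They are polynomials without constant term in the rational Pontrjagin classes of $M$, so they vanish. Thus $v\circ t$ lifts to a map $w\colon M\to QB\Delta$.

Finally, the restriction of $j_2$ to $B\Delta$ extends to an infinite loop map $\mu\colon QB\Delta\to Y$. Both $c\circ\mu$ and the composition $QB\Delta\to QBO(2)\to BO$ are infinite loop maps, and they agree on $B\Delta$. So they are homotopic, and $\mu\circ w$ is the required lift.
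\end{proof}

The next step brings the rank down to the dimension of $M$. Let $k$ be the odd one of the numbers $n$ and $n+1$. Let $P$ be the plus construction of $BO(k)^\delta$ with respect to the perfect group $SO(k)$. As $\pi_1Y$ is abelian, $j_k$ factors through a map $j\colon P\to Y$.

\begin{lemma}\label{l:unstable}
Every map $M\to Y$ lifts, up to homotopy, through $j\colon P\to Y$.
\end{lemma}

\begin{proof}
We regard $j$ as an inclusion. Since $\dim M\leq k$, it is enough to show that the pair $(Y,P)$ is $k$-connected. By Sah's theorem and the group completion theorem, $H_i(Y,P;\Z)=0$ for $i\leq k$. Both fundamental groups are abelian, so $j$ is an isomorphism $\pi_1P\cong\pi_1Y\cong\Z/2$. Let $\gamma$ be the generator, acting on the universal covers $\widetilde P\subset\widetilde Y$.

The action of $\gamma$ on $H_*(\widetilde Y)$ is trivial because $Y$ is an $H$-space. Since $k$ is odd, $O(k)=SO(k)\times\{\pm1\}$. Hence $P\simeq (BSO(k)^\delta)^+\times\R P^\infty$, and $\gamma$ acts trivially on $H_*(\widetilde P)$ as well. The exact sequence of the pair now gives $(\gamma-1)^2=0$ on $H_*(\widetilde Y,\widetilde P)$.

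Suppose that the first non-zero relative homotopy group is $L=\pi_i(Y,P)$, with $2\leq i\leq k$. The relative Hurewicz theorem gives $L=H_i(\widetilde Y,\widetilde P)$ and $L/(\gamma-1)L=H_i(Y,P)=0$. Then $L=(\gamma-1)L=(\gamma-1)^2L=0$, which is a contradiction.
\end{proof}

\subsection{The singular flat connection}

We now convert the map to $P$ into geometric data on $M$. The point is that the 3-cells of the plus construction can be dispensed with, so that the singular set is a smooth submanifold.

\begin{prop}\label{p:structure}
If the real Pontrjagin classes of $M$ vanish, then $M$ has a $\beta$-structure for every $\beta\in(0,1)$.
\end{prop}

\begin{proof}
Put $X=BO(n+1)^\delta$. Let $\ell\colon\partial D\to X$ classify the flat Euclidean bundle $(TD^*\oplus\R^{n-1})|_{\partial D}$ defined by $\sigma_\beta$, and attach one 2-cell along it,
\[
B=X\cup_\ell D .
\]
Gluing the universal flat bundle over $X$ to $TD\oplus\R^{n-1}$ over $D$ gives a vector bundle $\mathcal E$ of rank $n+1$ over $B$. It has a flat Euclidean structure away from the centre $0$ of $D$.

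The loop $\ell$ represents a non-trivial rotation of a 2-plane, which is a non-central element of $SO(n+1)$. Since $n+1\geq5$, every proper normal subgroup of the abstract group $SO(n+1)$ is central. Hence $\pi_1B=O(n+1)/SO(n+1)$. The composition $BO(k)^\delta\to X\subset B$ therefore kills $SO(k)$, and it factors through a map $u\colon P\to B$.

The stable class of $u^*\mathcal E$ and the class defined by $c\circ j$ both restrict on $BO(k)^\delta$ to the stable class of the universal flat bundle. The map $BO(k)^\delta\to P$ is a homology isomorphism, hence an isomorphism on $KO$-theory. So the two classes coincide on $P$.

By Lemmas \ref{l:stable} and \ref{l:unstable} there is a map $M\to P$ whose composition with $c\circ j$ classifies the stable tangent bundle. Let $f\colon M\to B$ be its composition with $u$. Then $E=f^*\mathcal E$ is stably isomorphic to $TM$. Over an $n$-dimensional complex, stably isomorphic bundles of rank $n+1$ are isomorphic. Thus $E\cong TM\oplus\R$.

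After a homotopy, $f$ is smooth near $Z=f^{-1}(0)$ and transverse to $0$. Then $Z$ is a properly embedded submanifold of codimension two with framed normal bundle. By a further homotopy, as in the Pontrjagin--Thom construction, we arrange that $Z$ has a closed tubular neighbourhood $Z\times D$ on which $f$ is the projection to the cell $D$, while still $f^{-1}(0)=Z$. The pull-back of the flat structure of $\mathcal E$ has the properties (b) and (c) of Section \ref{ss:model}.
\end{proof}

\subsection{A metric with pure curvature. Proof of Theorem \ref{t:main}}\label{ss:main}

We use the immersion theorem in the following form.

\smallskip
\emph{The $h$-principle for immersive sections.} Let $E$ be a flat Euclidean bundle of rank $m+1$ over an $m$-manifold $W$, and let $K\subset W$ be closed. Suppose that $s_0$ is a section of $E$ and that $\phi\colon TW\to E$ is an injective bundle map with $\phi=ds_0$ near $K$. Then there is an immersive section $s$, equal to $s_0$ near $K$, such that $ds$ is homotopic to $\phi$ through injective bundle maps.

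\smallskip
For trivial $E$ this is Hirsch's theorem \cite{Hir}. In general, in every flat trivialization the condition on $s$ is the immersion relation in codimension one, which is open and ample. So the statement is a case of Gromov's theorem on ample relations, see \cite[Section 2.4.3]{Gr} and \cite[Chapter 18]{EM}.

\begin{prop}\label{p:section}
Let $M$ have a $\beta$-structure. There is an immersion $\iota_0\colon Z\to\R^{n-1}$ with the following property. For every immersion $\iota$ regularly homotopic to $\iota_0$, there is an immersive section $s$ of $E$ over $M\setminus Z$ such that
\begin{equation}\label{standard}
s=(r\partial_r,\iota)\qquad\text{on }Z\times D^*_{1/2}.
\end{equation}
\end{prop}

\begin{proof}
Choose an isomorphism $\Phi\colon TM\oplus\R\to E$. Over $Z\times D$ it reads
\[
\Phi\colon TD\oplus(TZ\oplus\R)\longrightarrow TD\oplus\R^{n-1}.
\]
As $TD$ is trivial, the restriction of $\Phi$ to the first summand is a map from $Z\times D$ to the space of 2-frames in $\R^{n+1}$. That space is $(n-2)$-connected, and $Z\times D$ has the homotopy type of a complex of dimension at most $n-2$. So this restriction is homotopic to the standard inclusion of $TD$.

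By homotopy lifting we deform $\Phi$ over $Z\times D$, through isomorphisms, until it is the identity on $TD$. It is then block triangular. Scaling the off-diagonal block to zero and contracting $D$, we reach $\mathrm{Id}\oplus\Psi$, where $\Psi\colon TZ\oplus\R\to Z\times\R^{n-1}$ is an isomorphism over $Z$.

The $h$-principle on $Z$ gives an immersion $\iota_0$ such that $d\iota_0$ is homotopic to $\Psi|_{TZ}$ through injective maps. Let $\iota$ be regularly homotopic to $\iota_0$. Using homotopy lifting once more, we may assume that $\Psi|_{TZ}=d\iota$. All these deformations of $\Phi$ extend to $M$ by the homotopy extension property.

We have obtained an injective map $\phi=\Phi|_{TM}\colon TM\to E$ which equals $\mathrm{Id}\oplus d\iota=d(r\partial_r,\iota)$ over $Z\times D^*$. Let $s_0$ be any section of $E$ over $M\setminus Z$ equal to $(r\partial_r,\iota)$ on $Z\times D^*_{3/4}$. The $h$-principle with $W=M\setminus Z$ and $K=Z\times D^*_{1/2}$ gives $s$.
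\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Assume (i). Propositions \ref{p:structure} and \ref{p:section} give an immersive section $s$ over $M\setminus Z$ satisfying \eqref{standard}. The metric $g_s$ is pure, and it equals $\sigma_\beta+g_\iota$ on $Z\times D^*_{1/2}$. Replace it on $Z\times D_{1/2}$ by $\hat\sigma+g_\iota$, with $\hat\sigma$ as in \eqref{cap} for $\rho=1/2$. The result is a smooth metric on $M$, which is pure by Lemma \ref{l:pure}. This proves (ii).

Assume (ii). By Lemma \ref{l:pure} the Pontrjagin forms of the metric vanish. These forms are conformally invariant \cite{Av,CS}, and every conformal class contains a complete metric \cite{NO}. This proves (iii).

Finally, (iii) implies (i) by Chern--Weil theory.
\end{proof}

\subsection{Approximation of a given metric. Proof of Theorem \ref{t:dense}}\label{ss:dense}

We need one stage of the construction of Nash and Kuiper \cite{Na,Ku}, see also \cite[Chapter 21]{EM}.

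\smallskip
\emph{Corrugation.} Let $s$ be an immersive section over $W$ and let $h$ be a Riemannian metric on $W$. Let $\chi$ be a smooth function with compact support in an open set $U$, and let $\eta>0$. Then there is a smooth immersive section $s'$, equal to $s$ outside $U$ and joined to $s$ through immersive sections, such that
\begin{equation}\label{NK}
|s'-s|<\eta,\qquad |g_{s'}-g_s-\chi^2h|<\eta .
\end{equation}

This is usually stated for maps to $\R^{m+1}$. Its proof writes $\chi^2h$ as a finite sum of terms $a^2dy^2$, each supported in a small chart, and adds them one at a time by a modification inside that chart. Taking charts over which the flat bundle is trivial, it applies without change to sections.

\begin{proof}[Proof of Theorem \ref{t:dense}]
Let $g_0$ be a metric on $M$ and let $0<\varepsilon<1/10$. We write $O(\varepsilon)$ for a symmetric tensor bounded by an absolute constant times $\varepsilon g_0$. Take a $\beta$-structure with $\beta=1-\varepsilon$, and put $g_Z=g_0|_Z$. If $Z$ is empty, we scale down an immersive section until $g_s<g_0$ and apply \eqref{NK} with $\chi=1$ and $h=g_0-g_s$. So assume that $Z$ is not empty.

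\textbf{Step 1.} The framing of $Z$ is homotopic to a framing which is orthonormal and normal to $Z$ for $g_0$. After moving the $\beta$-structure by an ambient isotopy fixing $Z$, we may therefore assume that $g_0=dr^2+r^2d\varphi^2+g_Z$ at the points of $Z$. Changing $g_0$ by $O(\varepsilon)$, we may assume that this equality holds on $Z\times D_\rho$ for some $\rho\leq1/2$.

Fix $\eta>0$ so small that
\begin{equation}\label{eta}
(1-\varepsilon)^2+(1+\varepsilon^{-1})(8\eta/\rho)^2<1 .
\end{equation}
Scale the immersion $\iota_0$ of Proposition \ref{p:section} by a small positive constant, and apply \eqref{NK} on the closed manifold $Z$. This gives an immersion $\iota$, regularly homotopic to $\iota_0$, with
\begin{equation}\label{iota}
|\iota|<\eta,\qquad (1-2\varepsilon)g_Z\leq g_\iota\leq(1-\varepsilon)g_Z .
\end{equation}
Let $s$ be the corresponding section from Proposition \ref{p:section}.

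\textbf{Step 2.} We modify $s$ so that it induces a metric smaller than $g_0$ everywhere and close to $g_0$ near $Z$. Choose $0<\tau<1-\varepsilon$ such that $\tau^2g_s<g_0$ on the compact set $M\setminus(Z\times\operatorname{int}D_{\rho/2})$. Then choose $r_0>0$ with $3r_0<\tau\rho/4$. There are smooth functions $\psi$ and $\kappa$ of $r$ such that
\begin{gather*}
\psi=(1-\varepsilon)r\ \text{ for }r\leq3r_0,\qquad \psi=\tau r\ \text{ for }r\geq\rho/2,\qquad 0<\psi'\leq1-\varepsilon,\\
\kappa=1\ \text{ for }r\leq\rho/4,\qquad \kappa=\tau\ \text{ for }r\geq\rho/2,\qquad \tau\leq\kappa\leq1,\qquad |\kappa'|\leq8/\rho .
\end{gather*}
Define $s_1=(\psi\,\partial_r,\kappa\,\iota)$ on $Z\times D^*_\rho$ and $s_1=\tau s$ on the rest of $M\setminus Z$. By \eqref{standard} this is a smooth section. On $Z\times D^*_\rho$ we have
\[
g_{s_1}=\psi'^2dr^2+\beta^2\psi^2d\varphi^2+|\kappa\,d\iota+\kappa'\iota\,dr|^2 .
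\]
This tensor is positive definite, because $\psi$, $\psi'$ and $\kappa$ are positive. So $s_1$ is immersive. By \eqref{iota} the last term is at most
\[
(1+\varepsilon)(1-\varepsilon)g_Z+(1+\varepsilon^{-1})(8\eta/\rho)^2dr^2 .
\]
Together with \eqref{eta} and $\psi\leq(1-\varepsilon)r$, this shows that $g_{s_1}<g_0$ on all of $M\setminus Z$. Moreover,
\begin{equation}\label{near}
g_{s_1}=(1-\varepsilon)^2\sigma_\beta+g_\iota=g_0+O(\varepsilon)\qquad\text{on }Z\times D^*_{3r_0}.
\end{equation}

\textbf{Step 3.} Let $0\leq\chi\leq1$ be a smooth function which vanishes on $Z\times D_{2r_0}$ and equals $1$ outside $Z\times D_{3r_0}$. Apply \eqref{NK} to $s_1$ on $W=M\setminus Z$, with $h=g_0-g_{s_1}$ and $U=M\setminus(Z\times D_{r_0})$. We obtain an immersive section $s_2$, equal to $s_1$ on $Z\times D^*_{r_0}$, with
\[
g_{s_2}=\chi^2g_0+(1-\chi^2)g_{s_1}+O(\varepsilon)=g_0+O(\varepsilon),
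\]
where the second equality uses \eqref{near}. On $Z\times D_{r_0}$ replace $g_{s_2}$ by $(1-\varepsilon)^2\hat\sigma+g_\iota$, with $\hat\sigma$ as in \eqref{cap} for the radius $r_0$. Since $1-\varepsilon\leq b\leq1$, the resulting smooth metric on $M$ is still $g_0+O(\varepsilon)$. It is pure by Lemma \ref{l:pure}. As $\varepsilon$ was arbitrary, the theorem follows.
\end{proof}

\section{Low dimensions and non-zero forms}

In the dimensions of heterotic compactifications on six- and seven-manifolds, $p_1$ is the only Pontrjagin class, and Theorems \ref{t:main} and \ref{t:dense} take the following form.

\begin{cor}
Let $M$ be a closed connected manifold with $4\leq\dim M\leq7$. Then $M$ has a metric with $p_1(g)=0$ if and only if its first integral Pontrjagin class is torsion, and in that case such metrics are $C^0$-dense. In particular, a closed oriented 4-manifold has a metric with pure curvature operator if and only if its signature is zero.
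\end{cor}

For these metrics the anomaly cancellation condition with the Levi-Civita connection holds for any flat gauge field and any closed 3-form $H$. We make no claim about the supersymmetry equations. The corollary applies, for instance, to all $S^3$-bundles over $S^4$ with non-zero Euler class. Those whose first Pontrjagin class is a non-zero torsion element have neither an immersion in $\R^8$ nor a Lagrangian immersion in $\mathbb{C}^7$.

\begin{rmrk}
Theorem \ref{t:main} does not extend to arbitrary prescribed forms, by an elementary count. The space of $k$-jets at a point of closed 4-forms has dimension asymptotic to $\binom{n-1}{3}k^n/n!$. The $k$-jet of $p_1(g)$ depends smoothly on the $(k+2)$-jet of $g$, which ranges over a space of dimension asymptotic to $\binom{n+1}{2}k^n/n!$. For $n\geq9$ and $k$ large, Sard's theorem shows that almost no $k$-jet is attained. Every such jet is the jet of an exact form with small support. Hence on every manifold of dimension at least nine, some representatives of $p_1(M)$ are not the Pontrjagin form of any metric.

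Our method also treats all the classes at once. It does not decide whether $p_1(M)=0$ alone gives a metric with $p_1(g)=0$ when a higher real Pontrjagin class is non-zero.
\end{rmrk}

\end{document}
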